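\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\Ker}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
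\newcommand{\nm}{\nabla^{\mathbf{m}}}
\newcommand{\bt}{\boldsymbol{\tau}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Maximal regularity without $H^\infty$-calculus]{Maximal $L^p$-regularity without $H^\infty$-calculus: mixed-order systems, Kato's square root problem and the Stokes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study operator matrices with rough coefficients whose diagonal entries are elliptic operators of different orders. Coupling through a bounded accretive matrix function always preserves the bounded $H^\infty$-calculus on $L^2$. In dimension $d\geq2$, an arbitrarily small differential coupling with continuous coefficients can destroy it, although maximal regularity persists. This solves Kato's square root problem for mixed-order elliptic systems on $\R^d$: the square root property holds for all bounded accretive coefficients if and only if $d=1$ or all orders coincide. The construction also applies to the Stokes operator with a generic continuous density. This operator is self-adjoint on $L^2$ and has maximal regularity on every $L^q$, but it has bounded imaginary powers only for $q=2$, and it fails stochastic maximal regularity for every $q>2$.
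\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\A$ be a sectorial operator in a closed subspace of $L^q$, $1<q<\infty$. The Cauchy problem
\[
\partial_tu+\A u=f\quad(t>0),\qquad u(0)=0,
\]
has maximal $L^p$-regularity exactly when $\A$ is $\Rs$-sectorial of angle less than $\pi/2$ \cite{We}. A bounded $H^\infty$-calculus of such an angle is a stronger property. It identifies the domains of fractional powers, and it is the usual route to stochastic maximal regularity \cite{NVW}. Abstract examples separate the two properties \cite{MY,Fa}. For the standard operators of parabolic theory, however, they have been found to hold together. This is the case for elliptic systems of a single order on $\R^d$ with uniformly continuous coefficients \cite{DS}, and for the Stokes operator \cite{NS}.

Agresti and Hussein \cite{AH} asked which of these properties a diagonally dominant block operator matrix inherits from its diagonal. $\Rs$-sectoriality survives every small coupling. Their results on the $H^\infty$-calculus need mapping properties between fractional domains \cite[Assumption 5.1]{AH}, and these can fail when the coefficients are rough or the diagonal entries have different orders. Here we treat the case where both difficulties occur. The answer turns out to decide two further questions, one on square roots of elliptic systems and one on the Stokes operator.

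\subsection{An example}
On $L^2(\R^2)\times L^2(\R^2)$, with domain $H^2\times H^4$, compare
\[
\A_1=\begin{bmatrix}1-\Delta& b\,\Delta^2\\ c\,\Delta&1+\Delta^2\end{bmatrix}
\qquad\text{and}\qquad
\A_2=\begin{bmatrix}1-\Delta& b\,\partial_1^4\\ c\,\partial_1^2&1+\Delta^2\end{bmatrix},
\]
where $b,c\in L^\infty$ are small. Both matrices are parameter-elliptic and have maximal regularity. By Theorem~\ref{t:pos}, $\A_1$ always has a bounded $H^\infty$-calculus. By Theorem~\ref{t:neg}, there are arbitrarily small continuous $b,c$ for which $\A_2$ does not even have bounded imaginary powers.

The reason is that a spectral parameter $\lambda$ determines two frequencies, $\lambda^{1/4}$ and $\lambda^{1/2}$. Between them, the operator $b\,\partial_1^4(\lambda+\Delta^2)^{-1}c$ in the Schur complement of $\A_2$ contains a singular integral that does not depend on $\lambda$. We choose $b$ and $c$ so that the resolvent imitates an electrical network whose $4^n$ elements are switched one after another as $\lambda$ increases. The effective conductance then follows a self-similar polygon. A bounded $H^\infty$-calculus would bound the length of this polygon, but the length grows exponentially in $n$.

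\subsection{Kato's square root problem for mixed-order systems}
Let $L$ be the operator associated with the form
\[
\int_{\R^d}a\,\nm u\cdot\overline{\nm v}\dd x,\qquad
\nm u=(\nabla^{m_1}u_1,\dots,\nabla^{m_\ell}u_\ell),
\]
where $a$ is bounded and accretive. If all $m_j$ are equal, then $\Do(L^{1/2})$ is the form domain, by the solution of Kato's conjecture \cite{CMM,AHLMT,AHMT}. Theorem~\ref{t:kato} settles all remaining cases:
\begin{center}\itshape
the square root property holds for every $a$\\
if and only if $d=1$ or $m_1=\dots=m_\ell$.
\end{center}
In the other cases it fails already for continuous coefficients arbitrarily close to the identity.

\subsection{The Stokes operator with variable density}
Linearizing the inhomogeneous Navier--Stokes equations at a fluid at rest leads to
\[
\rho\,\partial_tu-\Delta u+\nabla\pi=\rho f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,
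\]
with a real density $\rho(x)>0$. The associated operator is self-adjoint in $L^2(\rho\dd x)$. The pressure now supplies the singular integral, and the switches are shear layers which slide at short times and are locked by viscosity at long times. Theorem~\ref{t:stokes} shows the following on every bounded smooth domain:
\begin{center}\itshape
for a generic continuous density there is maximal regularity on every $L^q$,\\
but a bounded $H^\infty$-calculus only for $q=2$.
\end{center}
Bounded imaginary powers fail for $q\ne2$, and stochastic maximal regularity fails for $q>2$. On $\R^d$ there are counterexamples to bounded imaginary powers even among smooth densities with bounded derivatives (Corollary~\ref{c:smooth}).

\subsection{Literature}
For parameter-elliptic Douglis--Nirenberg systems with H\"older coefficients, the $H^\infty$-calculus is due to Denk, Saal and Seiler \cite{DSS}. Theorem~\ref{t:neg} shows that uniform continuity is not enough, in contrast with the theorem of Duong and Simonett \cite{DS} for a single order. We do not determine the optimal modulus of continuity. The Stokes operator with rough \emph{viscosity} has the square root property \cite{HT}. Maximal $L^1$-regularity in Besov spaces for variable density is studied in \cite{Xu}. The recent counterexamples to stochastic maximal regularity in \cite{LNVW} come from the geometry of the Banach space, whereas here the space is $L^q_\sigma$ and the obstruction lies in the operator. To our knowledge, neither the square root problem for mixed orders nor the $H^\infty$-calculus for merely continuous densities had been settled.

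Several ingredients come from earlier work. Lacunary spectra are the basis of the abstract counterexamples of McIntosh \cite{Mc72} and of McIntosh and Yagi \cite{MY}. Encoding martingales by rapidly oscillating functions goes back to Bourgain \cite{Bo}, see also \cite{GMS}. Series--parallel laminates are classical in the theory of composites \cite{Mi}. For operators of a single order, results of the type of Theorem~\ref{t:pos} are found in \cite{CMM,MN,AKM}. Our proof extends the adapted martingales of Coifman, Jones and Semmes \cite{CJS} to several nested filtrations. It then uses the principle of Auscher, McIntosh and Nahmod \cite{AMN} that quadratic estimates depend only on interpolation scales of small order.

Section~\ref{s:prelim} collects background material and Section~\ref{s:lam} analyzes the network. Operator matrices are treated in Section~\ref{s:block}, and the two applications in Section~\ref{s:app}. Maximal regularity for continuous densities is proved in the appendix.

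\section{Sectoriality, maximal regularity and the $H^\infty$-calculus}\label{s:prelim}

\subsection{Notation}
All spaces are complex. We write $\|\cdot\|_q$ for the $L^q$-norm, $(\cdot|\cdot)$ for the scalar product of $L^2$, and $\Do,\Ran,\Ker$ for domain, range and kernel. We set
\[
\C_+\df\{\re z>0\},\qquad Q\df(0,1)^d,\qquad D\df-i\partial_1 .
\]
For $d\ge2$ let $\curl\psi\df(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, and let $C^\infty_{c,\sigma}$ denote the divergence-free test fields. A measurable matrix function $B$ is \emph{bounded accretive} if it is bounded and $\re B\zeta\cdot\bar\zeta\ge\delta|\zeta|^2$ almost everywhere, for some $\delta>0$ and all $\zeta$.

Sectoriality, $\Rs$-sectoriality and the $H^\infty$-calculus are defined as in \cite[Section 2]{AH}. In particular, sectorial operators have dense domain and dense range. We abbreviate $R_T(t)\df(1+tT)^{-1}$. For $p\geq2$, the operator $T$ has \emph{stochastic maximal $L^p$-regularity} on $(0,t_0)$ if
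\[
\E\int_0^{t_0}\Big\|T^{1/2}\int_0^te^{-(t-r)T}G(r)\dd W(r)\Big\|^p\dd t\lesssim\E\int_0^{t_0}\|G(t)\|^p\dd t
\]
for a real Brownian motion $W$ and all progressively measurable $G$.

\subsection{Known results}
We use the following facts.
\begin{enumerate}[(F1)]
\item A bounded $H^\infty$-calculus implies bounded imaginary powers, and the latter imply $\sup_{|s|\le1}\|T^{is}\|<\infty$ \cite{Ha}.
\item On a Hilbert space both properties are equivalent to the estimate
\[
\int_0^\infty\|tT(1+tT)^{-2}f\|^2\,\frac{\mathrm dt}{t}\lesssim\|f\|^2
\]
for $T$ and for $T^*$, and the $H^\infty$-angle is the angle of sectoriality. They hold if $T$ is injective and associated with a closed sectorial form. In that case $\|T^{1/2}u\|^2\eqsim\int_0^\infty\|TR_T(t)u\|^2\dd t$ on $\Do(T)$ \cite{Mc86,Ha}.
\item On closed subspaces of $L^q$, maximal $L^p$-regularity on $\R_+$ is equivalent to $\Rs$-sectoriality of angle less than $\pi/2$, and it passes to the adjoint \cite{We,HNVW}. If $T$ is $\Rs$-sectorial of angle less than $\psi$ and $\|K\|$ is small enough, then $(1+K)T$ is $\Rs$-sectorial of angle at most $\psi$ \cite{KW01}.
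\end{enumerate}

\begin{lemma}[Variation of the resolvent]\label{l:var}
If $T$ has a bounded $H^\infty$-calculus on $X$, then
\[
\sum_{k=1}^N\big|\big\langle (R_T(t_k)-R_T(t_{k-1}))f,f^*\big\rangle\big|\lesssim\|f\|_X\|f^*\|_{X^*},
\]
uniformly in $N$ and in $t_0>\dots>t_N>0$.
\end{lemma}

\begin{proof}
For $|\epsilon_k|=1$, apply the calculus to $\sum_k\epsilon_k\big((1+t_kz)^{-1}-(1+t_{k-1}z)^{-1}\big)$. This function is dominated by $\int_0^\infty|z||1+tz|^{-2}\dd t$, which is bounded on every sector $|\arg z|\le\psi<\pi$.
\end{proof}

\section{Series--parallel laminates}\label{s:lam}

\subsection{A self-similar network}
Let $n\ge0$ and $N=4^n$. Identify $\{1,\dots,N\}$ with $\{0,1\}^{2n}$ in lexicographic order, and give it the uniform probability. For $\zeta\in\C^N$ we write $\langle\zeta\rangle$ for the mean and $\|\zeta\|=\langle|\zeta|^2\rangle^{1/2}$. Products are taken componentwise, and $\one=(1,\dots,1)$. If $\E_i$ is the conditional expectation given the first $i$ digits, then
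\[
\Gamma\df\sum_{i=2,4,\dots,2n}(\E_i-\E_{i-1})
\]
is a real orthogonal projection with $\Gamma\one=0$.

For conductances $\kappa\in\C_+^N$, the Lax--Milgram lemma gives a unique $P=P(\kappa)$ with
\begin{equation}\label{e:P}
P-\one\in\Ran(\Gamma),\qquad \kappa P\in\Ker(\Gamma).
\end{equation}
It depends smoothly on $\kappa$, and $P(\kappa)=\one$ if $\kappa$ is constant. The \emph{effective conductance} is $\mathcal C_n(\kappa)\df\langle\kappa P(\kappa)\rangle$. By \eqref{e:P} we have $\mathcal C_n(\kappa)=\langle\kappa P(\kappa)P(\kappa')\rangle$ for every $\kappa'$. Hence $\mathcal C_n(\kappa)-\mathcal C_n(\kappa')=\langle(\kappa-\kappa')P(\kappa)P(\kappa')\rangle$, and so
\begin{equation}\label{e:der}
\partial\mathcal C_n/\partial\kappa_k=P_k(\kappa)^2/N.
\end{equation}

Fix $\alpha\neq\beta$ in $\C_+$. For $0\le k\le N$ let $\kappa^{(k)}\df(\beta,\dots,\beta,\alpha,\dots,\alpha)$ with $k$ entries $\beta$, and let $\gamma_k\df\mathcal C_n(\kappa^{(k)})$.

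\begin{lemma}[Growth of the network]\label{l:growth}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $\alpha/\beta\notin\R$, then $\sum_{k=1}^N|\gamma_k-\gamma_{k-1}|\to\infty$ as $n\to\infty$.
\item Let $0<\alpha<\beta$. Let $p_k$ be the minimum of $|P_k(\kappa)|$ over all $\kappa$ with $\kappa_k\in[\alpha,\beta]$ and $\kappa_j=\kappa^{(k)}_j$ for $j\ne k$. Then $N^{-1}\sum_kp_k^q\to\infty$ as $n\to\infty$, for every $q>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A recursion.} Split $\kappa$ into four consecutive blocks $\kappa^i$ and put $y_i=\mathcal C_{n-1}(\kappa^i)$. Multiply $P(\kappa^1),\dots,P(\kappa^4)$ by
\[
\frac{2y_2}{y_1+y_2},\qquad\frac{2y_1}{y_1+y_2},\qquad\frac{2y_4}{y_3+y_4},\qquad\frac{2y_3}{y_3+y_4},
\]
respectively. The concatenation of these four vectors solves \eqref{e:P}. By induction, $\mathcal C_n$ takes values in $\C_+$ and
\[
\mathcal C_n(\kappa)=F(y_1,\dots,y_4),\qquad F(y)\df\frac{y_1y_2}{y_1+y_2}+\frac{y_3y_4}{y_3+y_4},\qquad \mathcal C_0(\kappa)=\kappa .
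\]
Thus $\mathcal C_n$ is obtained by evaluating $F$ along a quaternary tree. In particular, $\mathcal C_{n+1}(\kappa)=\mathcal C_n(F(\kappa_1,\dots,\kappa_4),F(\kappa_5,\dots,\kappa_8),\dots)$.

Fix $k\geq1$ and let $\phi(x)$ be the value of $\mathcal C_n$ when the $k$th entry of $\kappa^{(k)}$ is replaced by $x$. Then $\phi(\alpha)=\gamma_{k-1}$ and $\phi(\beta)=\gamma_k$. The map $\phi$ is a M\"obius transformation sending $\C_+$ into $\C_+$. Its pole $p$ therefore lies in the compact set $Z=\{\re p\le0\}\cup\{\infty\}$, and
\begin{equation}\label{e:mob}
\frac{\phi(x)-\phi(y)}{x-y}=\frac{\gamma_k-\gamma_{k-1}}{\beta-\alpha}\cdot\frac{(\alpha-p)(\beta-p)}{(x-p)(y-p)},
\end{equation}
where the last factor is $1$ if $p=\infty$.

\emph{Step 2: Each level gains a fixed factor.} We have $F(x,x,x,x)=x$. Hence, on passing from $n$ to $n+1$, the pair $\gamma_{k-1},\gamma_k$ is replaced by $\phi(x_0),\dots,\phi(x_4)$, where $x_i=F(\beta,\dots,\beta,\alpha,\dots,\alpha)$ with $i$ entries $\beta$. Here $x_0=\alpha$, $x_4=\beta$ and
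\[
x_1-x_0=x_3-x_2=\frac{\alpha(\beta-\alpha)}{2(\alpha+\beta)},\qquad
x_2-x_1=x_4-x_3=\frac{\beta(\beta-\alpha)}{2(\alpha+\beta)}.
\]
By \eqref{e:mob}, the ratios $\delta_i=(\phi(x_i)-\phi(x_{i-1}))/(\gamma_k-\gamma_{k-1})$ are continuous nonvanishing functions of $p\in Z$. Their sum is $1$. Since $\phi$ preserves cross-ratios,
\begin{equation}\label{e:cross}
\frac{\delta_1(\delta_3+\delta_4)}{\delta_2}=\frac{(x_1-x_0)(x_4-x_2)}{(x_2-x_1)(x_4-x_0)}=\frac{\alpha}{2\beta}.
\end{equation}

Let $r=1$ in case (a) and $r=q/2>1$ in case (b). H\"older's inequality gives $4^{r-1}\sum_i|\delta_i|^r\ge1$. Equality would force all $\delta_i>0$ in case (a), and all $\delta_i=1/4$ in case (b). Both possibilities contradict \eqref{e:cross}. By compactness of $Z$, we get $4^{r-1}\sum_i|\delta_i|^r\ge\mu$ for some $\mu>1$ independent of $n$ and $k$. By induction,
\begin{equation}\label{e:exp}
N^{r-1}\sum_{k=1}^N|\gamma_k-\gamma_{k-1}|^r\ge\mu^n|\beta-\alpha|^r .
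\end{equation}
This proves (a).

In case (b), $\phi$ is real on $(0,\infty)$, so $p\le0$ or $p=\infty$. For $x=y\in[\alpha,\beta]$ the last factor in \eqref{e:mob} is then at least $\alpha/\beta$. With \eqref{e:der} this gives
\[
p_k^2\ge\frac{\alpha}{\beta(\beta-\alpha)}\,N|\gamma_k-\gamma_{k-1}|,
\]
and (b) follows from \eqref{e:exp}.
\end{proof}

\subsection{Realization in a cube}
Let $\Xi$ be the Fourier multiplier on $L^2(\R^d)$ with symbol $\xi_1/|\xi|$.

\begin{lemma}[Laminates]\label{l:lam}
Let $d\ge2$, $n\ge0$ and $\eta>0$. There are disjoint sets $E_1,\dots,E_N\subseteq Q$ of measure $1/N$, made of open dyadic cubes of one common size, and a function $g$ equal to $1$ or $-1$ on each of these cubes, with the following properties. The isometry
\[
J\colon\C^N\to L^2(\R^d),\qquad J\zeta\df g\sum_j\zeta_j1_{E_j},
\]
satisfies:
\begin{enumerate}[\rm(a)]
\item $\dist_{L^2}\big((J\zeta)e_1,\nabla C_c^\infty(Q)\big)\le\eta\|\zeta\|$ for $\zeta\in\Ran(\Gamma)$;
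\item there is a linear map $\widetilde J\colon\Ker(\Gamma)\to C^\infty_{c,\sigma}(Q)$ with $\|\widetilde J\zeta-(J\zeta)e_1\|_2\le\eta\|\zeta\|$ and $\|\widetilde J\one\|_\infty\le2$;
\item $\|\Xi^{2m}J\zeta-J\Gamma\zeta\|_2\le2m\eta\|\zeta\|$ for all $\zeta\in\C^N$ and $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(y)=\operatorname{sign}\sin2\pi y$, and let $h$ be measurable on $Q$ with $|h|\le1$. Approximate $h$ in $L^2$ by $\tilde h\in C_c^\infty(Q)$ with $|\tilde h|\le1$. Approximate $r$ in $L^2(0,1)$ by $\omega'$, where $\omega$ is smooth and $1$-periodic with $|\omega'|\le1$. Consider
\[
\nabla\big(\lambda^{-1}\tilde h\,\omega(\lambda x_1)\big)\qquad\text{and}\qquad\curl\big(\lambda^{-1}\tilde h\,\omega(\lambda x_2)\big).
\]
For large integers $\lambda$, these fields are bounded by $2$. They approximate $h\,r(\lambda x_1)e_1$ and $h\,r(\lambda x_2)e_1$, respectively, as closely as we wish in $L^2$.

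For integers $0\le\nu_0<\dots<\nu_{2n}$ put $r_i=r(2^{\nu_i}x_1)$ if $i\ge2$ is even, and $r_i=r(2^{\nu_i}x_2)$ if $i$ is odd or zero. These are independent Rademacher variables on $Q$. Let $g=r_0$. For $w\in\{0,1\}^{2n}$, let $E_w$ be the union of the open dyadic cubes of side $2^{-\nu_{2n}-1}$ in $Q$ on which $r_i=(-1)^{w_i}$ for $1\le i\le2n$.

The Walsh functions $\zeta_S(w)=\prod_{i\in S}(-1)^{w_i}$ form an orthonormal basis of $\C^N$. Let $i=\max(S\cup\{0\})$. Then $\zeta_S\in\Ran(\Gamma)$ if $i\geq 2$ is even, and $\zeta_S\in\Ker(\Gamma)$ otherwise. Moreover $J\zeta_S=h\,r_i$, where $h$ involves only $r_0,\dots,r_{i-1}$. Choose $\nu_0,\nu_1,\dots$ successively so large that the approximations above hold with error $\eta/N$ for every $\zeta_S$. Then (a) and (b) follow by linearity.

For $h\in L^2(\R^d)$, the function $\Xi^2h$ is the first component of the orthogonal projection of $he_1$ onto gradients. Thus (a) and (b) give (c) for $m=1$. The general case follows by iteration, since $\|\Xi\|\le1$ and $\Gamma^2=\Gamma$.
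\end{proof}

\section{$H^\infty$-calculus for operator matrices of mixed order}\label{s:block}

This section contains one positive and one negative result. They are proved in Subsections~\ref{ss:pos} and \ref{ss:neg}. The first needs neither smallness, nor regularity, nor any relation between the orders.

\begin{theorem}[Multiplicative couplings]\label{t:pos}
Let $d\ge1$ and $s_1,\dots,s_\ell>0$, and let $\Lambda=\diag((-\Delta)^{s_1},\dots,(-\Delta)^{s_\ell})$ on $L^2(\R^d)^\ell$. If $B$ is a bounded accretive $\ell\times\ell$ matrix function, then $B\Lambda$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Moreover,
\begin{equation}\label{e:quad}
\int_0^\infty\|\Lambda^{1/2}(B+t\Lambda)^{-1}f\|_2^2\dd t\lesssim\|f\|_2^2\qquad\text{for all }f\in L^2(\R^d)^\ell.
\end{equation}
\end{theorem}

For the second result, fix integers $1\le m_1<m_2$ and $0\le\sigma_j\le2m_j$. For $b,c\in L^\infty(\R^d)$ consider
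\begin{equation}\label{e:A}
\A=\begin{bmatrix}1+(-\Delta)^{m_1}&D^{\sigma_1}\,b\,D^{2m_2-\sigma_2}\\ D^{\sigma_2}\,c\,D^{2m_1-\sigma_1}&1+(-\Delta)^{m_2}\end{bmatrix}
\end{equation}
on $X=H^{-\sigma_1,q}(\R^d)\times H^{-\sigma_2,q}(\R^d)$, with domain $H^{2m_1-\sigma_1,q}\times H^{2m_2-\sigma_2,q}$. The choice $\sigma_j=0$ is the strong setting on $L^q\times L^q$. The choice $\sigma_j=m_j$ is the weak setting for systems in divergence form.

\begin{theorem}[Differential couplings]\label{t:neg}
Let $d\ge2$, $q\in(1,\infty)$, $\psi\in(0,\pi/2)$ and $\eps>0$. There are complex-valued $b,c\in C_c(\R^d)$, bounded by $\eps$ and smooth outside one point, such that:
\begin{enumerate}[\rm(1)]
\item $\A$ is invertible and $\Rs$-sectorial of angle at most $\psi$ on $X$;
\item $\A$ has no bounded $H^\infty$-calculus on $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\A$ is invertible, no shift $\mu+\A$ with $\mu>0$ has a bounded $H^\infty$-calculus either \cite[Proposition 2.1]{AH}. For $q=2$, the imaginary powers are not bounded, by (F2).
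\end{remark}

\subsection{Proof of Theorem~\ref{t:pos}}\label{ss:pos}
We first treat a discrete model in which every component has its own filtration.

\begin{lemma}[Nested filtrations]\label{l:mart}
Let $\F^1,\dots,\F^\ell$ be filtrations on a probability space, indexed by $k=0,\dots,K$, with $\F^1_k\supseteq\dots\supseteq\F^\ell_k$. Let $B$ be a bounded accretive random matrix and let $f\in L^2$ be $\C^\ell$-valued. Let $u_k=(u_k^1,\dots,u_k^\ell)\in L^2$ be the solution, unique by the Lax--Milgram lemma, of
\begin{equation}\label{e:gal}
u_k^j\text{ is $\F^j_k$-measurable},\qquad\E\big[(Bu_k-f)^j\,\big|\,\F^j_k\big]=0\qquad(1\le j\le\ell).
\end{equation}
Then $\sum_k\|u_k-u_{k-1}\|_2^2\lesssim\|f\|_2^2$. The constant depends only on $\ell$ and on the bounds for $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: Three norms.} Let $(\F_k)$ be a filtration with conditional expectations $\E_k$. For an adapted process $Y$ put $dY_k=Y_k-Y_{k-1}$, $\pr Y_k=\E_{k-1}dY_k$ and $Y^*=\sup_k|Y_k|$. Define
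\begin{align*}
\|Y\|_{\mathcal Q}&=\|Y^*\|_2+\Big(\sum_k\|dY_k\|_2^2\Big)^{1/2},\qquad
\|Y\|_{\mathcal S}=\|Y_K\|_2+\Big\|\sum_k|\pr Y_k|\Big\|_2,\\
\|X\|_{\mathcal B}&=\|X^*\|_\infty+\sup_l\Big\|\E_l\sum_{k>l}|\pr X_k|\Big\|_\infty .
\end{align*}
The first norm does not depend on the filtration. We claim:
\begin{enumerate}[(i)]
\item $\|Y\|_{\mathcal Q}\lesssim\|Y\|_{\mathcal S}$ and $\E_l\sum_{k>l}|dX_k|^2\lesssim\|X\|_{\mathcal B}^2$;
\item $\|XY\|_{\mathcal Q}\lesssim\|X\|_{\mathcal B}\|Y\|_{\mathcal Q}$ and $\|XY\|_{\mathcal S}\lesssim\|X\|_{\mathcal B}\|Y\|_{\mathcal S}$;
\item if $X$ takes values in a compact convex set near which $\Phi$ is $C^2$, then $\|\Phi(X)\|_{\mathcal B}\lesssim_\Phi1+\|X\|_{\mathcal B}^2$;
\item if $\F'_k\subseteq\F_k$ is another filtration, then $Y\mapsto(\E'_kY_k)_k$ is bounded from $\mathcal S(\F)$ to $\mathcal S(\F')$ and from $\mathcal B(\F)$ to $\mathcal B(\F')$.
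\end{enumerate}

We have $Y_k=\E_k(Y_K-\sum_{l>k}\pr Y_l)$, so $\|Y^*\|_2\le2\|Y\|_{\mathcal S}$ by Doob's inequality. Expanding $|Y_k|^2-|Y_{k-1}|^2$ gives
\[
\E_l\sum_{k>l}|dY_k|^2\le\E_l|Y_K|^2+2\,\E_l\sum_{k>l}|Y_{k-1}||\pr Y_k|.
\]
This yields both parts of (i).

For (ii) we use Carleson's lemma. If $a_k\ge0$ satisfy $\E_l\sum_{k>l}a_k\le C$ for all $l$, and $Z\ge0$ is adapted, then
\begin{equation}\label{e:carl}
\E\sum_kZ_{k-1}a_k\le C\,\E Z^*.
\end{equation}
Indeed, bound $Z_{k-1}$ by the sum of the increments of the running maximum and exchange the order of summation. The first part of (ii) follows from $d(XY)_k=X_k\,dY_k+dX_k\,Y_{k-1}$, together with (i) and \eqref{e:carl}. For the second part write
\[
\pr(XY)_k=X_{k-1}\,\pr Y_k+\pr X_k\,Y_{k-1}+\E_{k-1}(dX_k\,dY_k).
\]
The first term is estimated directly. Test the other two against $0\le h\in L^2$ and put $h_k=\E_kh$. By (i) and \eqref{e:carl},
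\begin{align*}
\E\sum_kh_{k-1}|Y_{k-1}||\pr X_k|&\le\|X\|_{\mathcal B}\|h^*\|_2\|Y^*\|_2,\\
\E\sum_kh_{k-1}|dX_k||dY_k|&\le\Big(\E\sum_kh_{k-1}^2|dX_k|^2\Big)^{1/2}\|Y\|_{\mathcal Q}\lesssim\|X\|_{\mathcal B}\|h^*\|_2\|Y\|_{\mathcal Q}.
\end{align*}
Doob's inequality completes the proof of (ii).

Taylor's formula gives $|\pr\Phi(X)_k|\lesssim|\pr X_k|+\E_{k-1}|dX_k|^2$, so (iii) follows from (i). In (iv), the predictable increment of the projected process is $\E'_{k-1}\pr Y_k$. The bound in $\mathcal B$ follows from the tower property. The bound in $\mathcal S$ follows from the dual Doob inequality $\|\sum_k\E'_{k-1}a_k\|_2\le2\|\sum_ka_k\|_2$ for $a_k\ge0$.

\emph{Step 2: Gaussian elimination.} We prove a stronger statement by induction on $\ell$. Let $B=(B_k)$ and $f=(f_k)$ in \eqref{e:gal} be processes adapted to a filtration $\F^0\supseteq\F^1$, with $B_k$ uniformly bounded and accretive. Then
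\[
\|u\|_{\mathcal Q}\le C\|f\|_{\mathcal S(\F^0)},
\]
where $C$ depends only on $\ell$, the accretivity constant and $\|B\|_{\mathcal B(\F^0)}$. The lemma is the case of constant processes, with $\F^0_k$ the full $\sigma$-algebra.

All components of $u_k$ are $\F^1_k$-measurable. We may therefore replace $B_k$ and $f_k$ by $X_k=\E[B_k|\F^1_k]$ and $Y_k=\E[f_k|\F^1_k]$, whose norms are controlled by (iv). Split $u=(u^1,u')$, and split $X$ and $Y$ accordingly. The first equation becomes the pointwise identity
\begin{equation}\label{e:back}
u^1=X_{11}^{-1}Y^1-X_{11}^{-1}X_{12}u'.
\end{equation}
For $\ell=1$ the last term is absent, and (i)--(iii) finish the proof.

For $\ell>1$, the process $u'$ solves \eqref{e:gal} for $\F^2,\dots,\F^\ell$, with the $\F^1$-adapted data
\[
B'=X_{22}-X_{21}X_{11}^{-1}X_{12},\qquad f'=Y'-X_{21}X_{11}^{-1}Y^1 .
\]
A Schur complement of an accretive matrix is accretive with the same constant. The matrices satisfying given bounds form a compact convex set, so (iii) controls $\|B'\|_{\mathcal B(\F^1)}$, and (ii) controls $\|f'\|_{\mathcal S(\F^1)}$. The induction hypothesis bounds $\|u'\|_{\mathcal Q}$. Since $u'$ is $\F^1$-adapted, \eqref{e:back} and (i)--(iii) then bound $\|u^1\|_{\mathcal Q}$.
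\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
\emph{Step 1: Resolvent bounds.} The numerical range of $B$ lies in a sector $|\arg z|\le\omega<\pi/2$. Apply the Lax--Milgram lemma to the forms $(Bu|v)+z(\Lambda^{1/2}u|\Lambda^{1/2}v)$ with $|\arg z|<\pi-\omega$. It shows that $T=B^{-1}\Lambda$ is sectorial of angle at most $\omega$. For $t>0$ put
\[
G_t=(B+t\Lambda)^{-1},\qquad Y_t=(t\Lambda)^{1/2},\qquad H_t=Y_tG_tB .
\]
The same lemma shows that $G_t$, $Y_tG_t$, $G_tY_t$ and $Y_tG_tY_t$ extend to uniformly bounded operators.

\emph{Step 2: An adapted decomposition.} Let $\mathsf E_l$ be the averaging operator over the dyadic cubes of side $2^{-l}$, and put $\mathsf P_k=\diag(\mathsf E_{\lfloor k/s_j\rfloor})_j$ for $k\in\Z$. For $f\in L^2$ let $u_k\in\Ran(\mathsf P_k)$ solve $\mathsf P_kB(u_k-f)=0$. By accretivity,
\[
\|u_k\|_2\lesssim\|\mathsf P_kBf\|_2,\qquad\|u_k-f\|_2\lesssim\|f-\mathsf P_kf\|_2 .
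\]
Hence $u_k\to0$ as $k\to-\infty$ and $u_k\to f$ as $k\to\infty$. The differences $f_k=u_k-u_{k-1}$ satisfy
\begin{equation}\label{e:dec}
f=\sum_kf_k,\qquad \mathsf P_kf_k=f_k,\qquad\mathsf P_{k-1}Bf_k=0,\qquad\sum_k\|f_k\|_2^2\lesssim\|f\|_2^2 .
\end{equation}
To see the last estimate, note that the $\ell$ filtrations are nested for $0\le k\le K$, and nested in the opposite order for $-K\le k\le0$. On either range, apply Lemma~\ref{l:mart} in each cube of the coarsest partition. Then sum over the cubes and let $K\to\infty$.

\emph{Step 3: Almost orthogonality.} Fix $\theta\in(0,1/2]$ with $4s_j\theta<1$ for all $j$. Then
\begin{equation}\label{e:jack}
\|\Lambda^\theta\mathsf P_k\varphi\|_2\lesssim4^{k\theta}\|\varphi\|_2,\qquad\|(1-\mathsf P_k)\varphi\|_2\lesssim4^{-k\theta}\|\Lambda^\theta\varphi\|_2 .
\end{equation}
Indeed, let $\Delta_y\varphi=\varphi(\cdot+y)-\varphi$. For $0<\sigma<1/2$ we have $\|(-\Delta)^{\sigma/2}\varphi\|_2^2\eqsim\int|y|^{-d-2\sigma}\|\Delta_y\varphi\|_2^2\dd y$. Combine this, for $\sigma=2s_j\theta$, with the elementary bounds
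\[
\|\Delta_y\mathsf E_l\varphi\|_2^2\lesssim\min(1,2^l|y|)\|\varphi\|_2^2,\qquad
\|\varphi-\mathsf E_l\varphi\|_2^2\lesssim2^{ld}\int_{|y|\le\sqrt d\,2^{-l}}\|\Delta_y\varphi\|_2^2\dd y .
\]

Put $N_t=(1+t\Lambda)^{-1}$. Since $1=N_t+t\Lambda N_t$ and $G_tBN_t=N_t-G_t\,t\Lambda N_t$, we have
\[
H_t=Y_tN_t-(Y_tG_t)\,t\Lambda N_t+H_t\,t\Lambda N_t=(Y_tG_t)N_tB+(Y_tG_tY_t)Y_tN_tB .
\]
The first representation, the spectral theorem, \eqref{e:dec} and \eqref{e:jack} give
\[
\|H_tf_k\|_2\lesssim\|(t\Lambda)^\theta f_k\|_2\lesssim(t4^k)^\theta\|f_k\|_2 .
\]
By \eqref{e:dec} and \eqref{e:jack} we also have $|(Bf_k|\varphi)|\lesssim4^{-k\theta}\|f_k\|_2\|\Lambda^\theta\varphi\|_2$. The operators $\Lambda^\theta N_t$ and $\Lambda^\theta Y_tN_t$ have norm at most $t^{-\theta}$. Thus the second representation gives $\|H_tf_k\|_2\lesssim(t4^k)^{-\theta}\|f_k\|_2$. By Schur's test and \eqref{e:dec},
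\[
\int_0^\infty\|H_tf\|_2^2\,\frac{\mathrm dt}t\lesssim\sum_k\|f_k\|_2^2\lesssim\|f\|_2^2 ,
\]
which is \eqref{e:quad} with $Bf$ in place of $f$.

\emph{Step 4: Conclusion.} Since $tT(1+tT)^{-2}=G_tY_tH_t$, the quadratic estimate in (F2) holds for $T$. It also holds for $T^*$, which is similar to $(B^*)^{-1}\Lambda$. Hence $B^{-1}\Lambda$ has a bounded $H^\infty$-calculus. Finally replace $B$ by $B^{-1}$, which is again bounded accretive.
\end{proof}

\subsection{Proof of Theorem~\ref{t:neg}}\label{ss:neg}
\emph{Step 1: Factorization.} Let $\Lambda_j=(1+(-\Delta)^{m_j})^{1/(2m_j)}$ and $\Xi_j=D\Lambda_j^{-1}$. The isomorphism $\diag(\Lambda_j^{-\sigma_j})\colon X\to L^q\times L^q$ transforms $\A$ into $T=(1+\K)\mathcal D$, where
\[
\mathcal D=\diag(\Lambda_j^{2m_j}),\qquad
\K=\begin{bmatrix}0&\Xi_1^{\sigma_1}\,b\,\Xi_2^{2m_2-\sigma_2}\\ \Xi_2^{\sigma_2}\,c\,\Xi_1^{2m_1-\sigma_1}&0\end{bmatrix}.
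\]
By Mikhlin's theorem, $\K$ is small on $L^q$ if $b$ and $c$ are small. After decreasing $\eps\le1/2$, assertion (1) therefore holds for all $b,c$ bounded by $\eps$, by (F3). As in \cite[Proposition 3.3]{AH},
\begin{equation}\label{e:fact}
R_T(t)=(1-\Theta)(1+\K\Theta)^{-1},\qquad\Theta=\diag(\Theta_1,\Theta_2)=t\mathcal D(1+t\mathcal D)^{-1}.
\end{equation}
For small $\eps$ the Neumann series converges on both $L^q$ and $L^2$, so the two resolvents are consistent. On $L^2$, the operators $\Xi_j$ and $\Theta$ are contractions. Hence $\|(1+\K\Theta)^{-1}\|\le2$ on $L^2$ whenever $|b|,|c|\le1/2$.

\emph{Step 2: The construction in one cube.} We claim the following. Let $\delta\in(0,1/2]$ and $M>0$, and let $Q'=x_0+hQ$ with $h$ sufficiently small. Then there are $b',c'\in C_c^\infty(Q')$ bounded by $\delta$, a function $f$ with $|f|=1_{Q'}$, and times $t_0>\dots>t_N>0$ such that
\begin{equation}\label{e:claim}
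\sum_{k=1}^N\big|\big((R_T(t_k)-R_T(t_{k-1}))f\,\big|\,f\big)\big|>M|Q'|
\end{equation}
whenever $|b|,|c|\le1/2$ and $(b,c)=(b',c')$ on $Q'$.

Put $z=i\delta^2$, $\alpha=1-z$ and $\beta=1$. By Lemma~\ref{l:growth}(a), we can fix $n$ with $\sum_k|\gamma_k-\gamma_{k-1}|>2M\delta^2$. Let $\eta>0$. In this step $O(\eta)$ denotes a number, or a function in $L^2$, of size at most $C\eta$, where $C$ depends only on $N,\delta,m_1,m_2$. Take $E_j$ and $J$ from Lemma~\ref{l:lam}. Choose $\chi\in C_c^\infty(\bigcup_jE_j)$ with $0\le\chi\le1$ and $\|1_Q-\chi\|_2\le\eta$.

We rescale $Q'$ to $Q$. For a large $\lambda$ put $\mathsf e=\sum_j1_{E_j}e^{i\lambda^jx_1}$ and, in the rescaled variables,
\[
b'=\delta\chi\mathsf e,\qquad c'=i\delta\chi\bar{\mathsf e},\qquad f=(\mathsf eJ\one,0).
\]
The times are $t_k=h^{2m_1}\lambda^{-(2k+1)m_1}$. After rescaling, $\Xi_j$ and $\Theta_j$ at time $t_k$ have the symbols
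\[
\frac{\xi_1}{(h^{2m_j}+|\xi|^{2m_j})^{1/(2m_j)}}\qquad\text{and}\qquad
\varphi\big(t_kh^{-2m_j}(h^{2m_j}+|\xi|^{2m_j})\big),\quad\varphi(x)=\frac x{1+x}.
\]
Let $h\to0$ with $\lambda$ fixed. Then $\Xi_j\to\Xi$ strongly, and $\Theta_1$ tends strongly to the multiplier $\varphi(\lambda^{-(2k+1)m_1}|\xi|^{2m_1})$. Moreover $\Theta_2\to1$ strongly. This is the only place where $m_1<m_2$ is used.

Modulation by $e^{i\lambda^jx_1}$ shifts $\xi$ to $\xi+\lambda^je_1$. As $\lambda\to\infty$, the shifted symbol of $\Xi$ tends to $1$ pointwise. The shifted limit symbol of $\Theta_1$ tends to $\vartheta_j$, where $\vartheta_j=0$ for $j\le k$ and $\vartheta_j=1$ for $j>k$. Choose first $\lambda$ large and then $h$ small. By dominated convergence and Lemma~\ref{l:lam}(c), for all $k$ and all $\zeta$ in any fixed bounded subset of $\C^N$,
\begin{equation}\label{e:rules}
\begin{gathered}
\Xi_1(\mathsf eJ\zeta)=\mathsf eJ\zeta+O(\eta),\qquad\Theta_1(\mathsf eJ\zeta)=\mathsf eJ(\vartheta\zeta)+O(\eta),\\
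\Xi_2^{\sigma_2}J\zeta=\Xi^{\sigma_2}J\zeta+O(\eta),\qquad\Xi_2^{2m_2-\sigma_2}\Theta_2\Xi^{\sigma_2}J\zeta=J\Gamma\zeta+O(\eta).
\end{gathered}
\end{equation}

Note that $\kappa^{(k)}=\one-z\vartheta$. For $P=P(\kappa^{(k)})$, the relations \eqref{e:P} and the definition of $\gamma_k$ read
\[
z\Gamma(\vartheta P)=P-\one,\qquad\langle P\rangle=1,\qquad z\langle\vartheta P\rangle=1-\gamma_k .
\]
Define $y=\big(\mathsf eJP,\,-i\delta\,\Xi^{\sigma_2}J(\vartheta P)\big)$. By \eqref{e:rules},
\begin{align*}
(\K\Theta y)_2&=i\delta\,\Xi^{\sigma_2}J(\vartheta P)+O(\eta)=-y_2+O(\eta),\\
(\K\Theta y)_1&=-z\,\mathsf eJ\Gamma(\vartheta P)+O(\eta)=f_1-y_1+O(\eta).
\end{align*}
Here $b$ and $c$ act only on functions that are supported in $Q$ up to $O(\eta)$, so their values outside $Q$ are irrelevant. Thus $(1+\K\Theta)y=f+O(\eta)$, and \eqref{e:fact} gives
\[
(R_T(t_k)f|f)=\langle(\one-\vartheta)P\rangle+O(\eta)=1+\frac{\gamma_k-1}{z}+O(\eta).
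\]
For small $\eta$, scaling back proves \eqref{e:claim}.

\emph{Step 3: Gluing.} Apply Step 2 with $\delta=\eps/l$ and $M=l$, for $l\in\N$. Choose the cubes $Q_l$ disjoint and shrinking to a point that lies outside all of them. Let $b$ and $c$ be the sums of the resulting coefficients. They are continuous, and smooth away from that point. The function $f$ belonging to $Q_l$ satisfies $\|f\|_q\|f\|_{q'}=|Q_l|$. By \eqref{e:claim} and Lemma~\ref{l:var}, $T$ has no bounded $H^\infty$-calculus on $L^q\times L^q$. \qed

\section{Applications}\label{s:app}

\subsection{The square root problem for mixed-order systems}
Let $m_1,\dots,m_\ell\ge1$ be integers, $V=\prod_jH^{m_j}(\R^d)$ and $\nm u=(\nabla^{m_j}u_j)_j$. Here $\nabla^m$ is the tensor of all $d^m$ derivatives of order $m$. For a bounded accretive matrix function $a$ of the corresponding size, let $L_a$ be the operator on $L^2(\R^d)^\ell$ associated with the form $(a\nm u|\nm v)$ on $V$.

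\begin{theorem}[Kato's problem for mixed orders]\label{t:kato}
Let $\eps\in(0,1)$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item for every bounded accretive $a$ one has $\Do(L_a^{1/2})=V$ and $\|L_a^{1/2}u\|_2\eqsim\|\nm u\|_2$;
\item $\Do(L_a^{1/2})=V$ whenever $a-1$ is continuous, compactly supported and bounded by $\eps$;
\item $d=1$ or $m_1=\dots=m_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3): Suppose that $d\ge2$ and, say, $m_1<m_2$. Leaving the other components uncoupled, we may assume $\ell=2$. Take $b,c$ from Theorem~\ref{t:neg} with $q=2$ and $\sigma_j=m_j$, so that $X=V^*$. The form
\[
(\nm u|\nm v)+(bD^{m_2}u_2|D^{m_1}v_1)+(cD^{m_1}u_1|D^{m_2}v_2)
\]
has a coefficient matrix $a$ as in (2), and $1+L_a$ is the part of $\A$ in $L^2$.

Assume that $\Do(L_a^{1/2})=V$. By the closed graph theorem, $(1+L_a)^{1/2}\colon V\to L^2$ is an isomorphism. Hence so is $U=\A(1+L_a)^{-1/2}\colon L^2\to V^*$, and $U$ intertwines the resolvents of $1+L_a$ and $\A$. By (F2), $\A$ then has a bounded $H^\infty$-calculus on $V^*$. This contradicts Theorem~\ref{t:neg}.

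(3)$\Rightarrow$(1): For equal orders, assertion (1) is the theorem of Auscher, Hofmann, McIntosh and Tchamitchian \cite{AHMT}. Let $d=1$, and write $L=L_a$ and $\Lambda=\nm(\nm)^*=\diag((-\Delta)^{m_j})$. For $u\in\Do(L)$ put $w=R_L(t)u$ and $y=a\nm w$. Then $t(\nm)^*y=u-w\in V$. Since $d=1$, this implies $y\in\Do(\Lambda)$ and
\[
(a^{-1}+t\Lambda)y=\nm u,\qquad\|Lw\|_2=\|\Lambda^{1/2}y\|_2 .
\]
By (F2) and \eqref{e:quad} with $B=a^{-1}$, we get $\|L^{1/2}u\|_2\lesssim\|\nm u\|_2$.

Since $\Do(L)$ is dense in $V$, this estimate extends to $V$, and $V\subseteq\Do(L^{1/2})$. The same holds for $L^*=L_{a^*}$. For $u\in\Do(L)$ it follows that
\[
\|\nm u\|_2^2\lesssim|(L^{1/2}u|L^{*1/2}u)|\lesssim\|L^{1/2}u\|_2\|\nm u\|_2 .
\]
As $\Do(L)$ is a core for $L^{1/2}$, this proves (1).
\end{proof}

\subsection{The Stokes operator with variable density}
Let $d\ge2$, let $\Omega\subseteq\R^d$ be open, and let $\rho$ be measurable with $\rho,1/\rho\in L^\infty(\Omega)$ and $\rho>0$. Denote by $L^q_\sigma$ and $H^1_{0,\sigma}$ the closures of $C^\infty_{c,\sigma}(\Omega)$ in $L^q$ and $H^1$. Equip $L^2_\sigma$ with the scalar product $(\rho u|v)$. The form $(\nabla u|\nabla v)$ on $H^1_{0,\sigma}$ then defines an injective self-adjoint operator $A_\rho\ge0$.

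If $\Omega$ is a bounded smooth domain or $\R^d$, let $\P$ be the Helmholtz projection, and let $A_{1,q}=-\P\Delta$ be the Stokes operator on $L^q_\sigma$ with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$. Put $\mathsf B_\rho=\P\rho$. Whenever $\mathsf B_\rho$ is invertible on $L^q_\sigma$, we set
\[
A_{\rho,q}\df\mathsf B_\rho^{-1}A_{1,q}.
\]
Then $A_{\rho,2}=A_\rho$. The pairing $(\rho u|v)$ identifies the adjoint of $A_{\rho,q}$ with $A_{\rho,q'}$.

\begin{theorem}[Generic continuous densities]\label{t:stokes}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded smooth domain. Let $\mathcal P=\{\rho\in C(\overline\Omega):\rho>0\}$, with the uniform topology.
\begin{enumerate}[\rm(1)]
\item For all $\rho\in\mathcal P$ and $p,q\in(1,\infty)$, the operator $A_{\rho,q}$ is well defined and invertible, and it has maximal $L^p$-regularity on $\R_+$.
\item There is a dense $G_\delta$ set $\mathcal G\subseteq\mathcal P$ such that, for every $\rho\in\mathcal G$:
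\begin{enumerate}[\rm(a)]
\item if $q\ne2$, then $A_{\rho,q}$ does not have bounded imaginary powers, and hence has no bounded $H^\infty$-calculus;
\item if $q>2$, then $A_{\rho,q}$ does not have stochastic maximal $L^p$-regularity, for any $p\ge2$ and on any interval.
\end{enumerate}
\end{enumerate}
\end{theorem}

On the whole space the same failure can be moved to low frequencies.

\begin{corollary}[Smooth densities]\label{c:smooth}
Let $d\ge2$, $q\in(1,\infty)\setminus\{2\}$ and $\eps>0$. There is $\rho\in C^\infty(\R^d)$, with $|\rho-1|\le\eps$ and all derivatives bounded, such that $A_{\rho,q}$ has maximal regularity on $\R_+$ but does not have bounded imaginary powers.
\end{corollary}

\begin{remark}[Extrapolation]
The extrapolation of the $H^\infty$-calculus from $L^2$ to $L^q$ in \cite{KW17} and \cite[Section 6]{AH} compares two operators that are accretive for the same scalar product. Theorem~\ref{t:stokes} shows that equivalent scalar products are not enough. Indeed, $A_{\rho,q}$ and $A_{1,q}$ have the same domain and are $\Rs$-sectorial for all $q$. For $q=2$ they are self-adjoint for equivalent scalar products.
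\end{remark}

Both results rest on a local statement. Define the square function
\[
S_\rho v\df\Big(\int_0^\infty|tA_\rho(1+tA_\rho)^{-2}v|^2\,\frac{\mathrm dt}t\Big)^{1/2}.
\]

\begin{proposition}[The construction in one cube]\label{p:cube}
Let $d\ge2$, $\eps\in(0,1/2]$, $K\ge2$, $q>2$ and $M>0$. There are a real function $\mu\in C_c^\infty(Q)$ with $|\mu|\le\eps$, a field $v\in C^\infty_{c,\sigma}(Q)$ with $\|v\|_\infty\le4$, and $s\in(0,1)$ such that
\[
\|A_\rho^{is}v\|_{L^q(Q)}>M\qquad\text{and}\qquad\|S_\rho v\|_{L^q(Q)}>M
\]
for every open $\Omega\supseteq Q$ and every density $\rho\colon\Omega\to[1/K,K]$ with $\rho=1+\mu$ on $Q$.
\end{proposition}

\subsection{Proofs of Proposition~\ref{p:cube}, Theorem~\ref{t:stokes} and Corollary~\ref{c:smooth}}

\begin{proof}[Proof of Proposition~\ref{p:cube}]
\emph{Step 1: One shear layer.} Let $\varrho(y)=1+\eps\cos2\pi y$. For $\tau\ge0$ let $w_\tau$ be the $1$-periodic solution of
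\begin{equation}\label{e:cell}
\varrho w_\tau-\tau w_\tau''=1,
\end{equation}
and let $\bar w_\tau$ be its mean. Thus $w_\tau=(1+\tau H)^{-1}\varrho^{-1}$, where $H=-\varrho^{-1}\partial_y^2\ge0$ is self-adjoint on the circle with measure $\varrho\dd y$. Put $w_\infty=1$. By the spectral theorem, $\tau\mapsto w_\tau$ is continuous from $[0,\infty]$ to $L^2(0,1)$. Moreover, $\bar w_\tau$ decreases from
\[
\beta\df\int_0^1\varrho^{-1}\in(1,2]\qquad\text{to}\qquad\alpha\df1 .
\]
The maximum principle gives $0<w_\tau\le2$.

The functions $w_1$ and $w_2$ are linearly independent. Otherwise \eqref{e:cell} would force $w_1''$ to be constant, and then $w_1$ and $\varrho$ would be constant. Hence
\[
c_0\df\min\big\{\|w_0-\beta\|_{L^2(0,1)},\ \dist_{L^2(0,1)}(w_1,\C w_2)\big\}>0 .
\]

For $\tau<\infty$ let $\omega_\tau$ be the periodic primitive of $w_\tau-\bar w_\tau$ with mean zero. We have $\tau\omega_\tau'''=\varrho w_\tau-1$, and all derivatives of $\omega_\tau$ have mean zero. Therefore
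\begin{equation}\label{e:omega}
\omega_\tau,\quad\omega_\tau'\quad\text{and}\quad\tau\omega_\tau^{(l)}\ \ (0\le l\le3)\quad\text{are bounded uniformly in }\tau .
\end{equation}

\emph{Step 2: Choice of the parameters.} By Lemma~\ref{l:growth}(b), we can fix $n$ with
\[
c_0\Big(N^{-1}\sum_kp_k^q\Big)^{1/q}>2M .
\]
Let $\eta\in(0,1)$. From now on $O(\eta)$ denotes a function whose $L^2$-norm is at most $C\eta$, where $C$ depends only on $N,\eps,K,d$. Take $E_j,g,J,\widetilde J$ from Lemma~\ref{l:lam}. Choose $\chi_j\in C_c^\infty(E_j)$ with $0\le\chi_j\le1$ and $\|1_{E_j}-\chi_j\|_2\le\eta$. We will use the norm
\[
[F]\df\Big(\frac1N\sum_k\big(N\|F\|_{L^2(E_k)}^2\big)^{q/2}\Big)^{1/q},\qquad[F]\le\min\big\{\|F\|_{L^q(Q)},\sqrt N\|F\|_2\big\}.
\]

The frequencies $\lambda_1<\dots<\lambda_N$ will be large powers of $2$. For $\bt=(\tau_j)_j\in[0,\infty]^N$ put $\kappa(\bt)=(\bar w_{\tau_j})_j\in[\alpha,\beta]^N$ and
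\[
\Psi_{\bt}\df g\sum_j1_{E_j}\big(P_j(\kappa(\bt))\,w_{\tau_j}(\lambda_jx_2)-1\big)e_1 .
\]
Since $E_j$ consists of dyadic cubes, $N\int_{E_j}|\varphi(\lambda_jx_2)|^2=\int_0^1|\varphi|^2$ for every $1$-periodic $\varphi$. Consequently, the $L^2(E_j)$-norms of linear combinations of the $\Psi_{\bt}$ depend neither on the laminate nor on the frequencies.

Let $\Psi^{(k)}$ correspond to $\bt=(0,\dots,0,\infty,\dots,\infty)$ with $k$ zeros. Then $\kappa(\bt)=\kappa^{(k)}$ and $\Psi^{(0)}=0$. On $E_k$, the difference $\Psi^{(k)}-\Psi^{(k-1)}$ equals $g\,(P_k(\kappa^{(k)})w_0(\lambda_kx_2)-P_k(\kappa^{(k-1)}))e_1$. Hence
\[
N\|\Psi^{(k)}-\Psi^{(k-1)}\|^2_{L^2(E_k)}\ge c_0^2p_k^2 .
\]
Average over independent random signs and use Jensen's inequality for $x\mapsto x^{q/2}$. This gives signs $\epsilon_k=\pm1$ with
\begin{equation}\label{e:signs}
\Big[\sum_k\epsilon_k(\Psi^{(k)}-\Psi^{(k-1)})\Big]\ge c_0\Big(N^{-1}\sum_kp_k^q\Big)^{1/q}>2M .
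\end{equation}

By uniform continuity on $[0,\infty]^N$, there is $L\ge2$ with the following property. The function $\Psi_{\bt}$ changes by at most $\eta$ in $L^2$ if some entries $\tau_j\le1/L$ are replaced by $0$ and some entries $\tau_j\ge L$ by $\infty$. Next choose $s\in(0,\eta)$ so small that
\begin{equation}\label{e:s}
\sup_{z>0}|z^{is}-1|\,\big|(1+z/L)^{-1}-(1+Lz)^{-1}\big|\le\eta .
\end{equation}
Finally choose the frequencies, with $\lambda_1$ as large as Step 3 requires, such that
\begin{equation}\label{e:freq}
\lambda_{j+1}\ge L\lambda_j,\qquad|\lambda_j^{2is}-\epsilon_j|\le\eta .
\end{equation}
This is possible because doubling $\lambda_j$ rotates $\lambda_j^{2is}$ by the angle $2s\log2<2\eta$. Define
\[
\mu\df\eps\sum_j\chi_j\cos(2\pi\lambda_jx_2).
\]
Then $\rho=\sum_j1_{E_j}\varrho(\lambda_jx_2)+O(\eta)$ on $Q$.

\emph{Step 3: The resolvent.} For $0\le t\le L\lambda_1^{-2}$ put $\tau_j=t\lambda_j^2$, and write $\bt(t)=(\tau_j)_j$, $\kappa=\kappa(\bt(t))$ and $P=P(\kappa)$. Since $\kappa P-\one\in\Ker(\Gamma)$, we can define
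\[
U_t\df\widetilde J(\kappa P-\one)+\sum_jP_j\curl\big(\lambda_j^{-1}g\chi_j\,\omega_{\tau_j}(\lambda_jx_2)\big)\in C^\infty_{c,\sigma}(Q),\qquad v\df U_0 .
\]
Every derivative that falls on $g\chi_j$ instead of $\omega_{\tau_j}$ gains a factor $\lambda_j^{-1}$. Also, $t\Delta\widetilde J(\kappa P-\one)$ tends to zero uniformly as $\lambda_1\to\infty$. So, by \eqref{e:omega}, for all large $\lambda_1$ and uniformly in $t$ and in $\lambda_j\geq\lambda_1$,
\[
U_t=\Psi_{\bt(t)}+O(\eta),\qquad t\Delta U_t=g\sum_j1_{E_j}P_j\,\tau_jw_{\tau_j}''(\lambda_jx_2)e_1+O(\eta).
\]
At $t=0$ we have $P=\one$ and $\kappa=\beta\one$. Thus $\|v\|_\infty\le2(\beta-1)+\|w_0-\beta\|_\infty+o(1)\le4$ for large $\lambda_1$.

Using \eqref{e:cell}, $\varrho w_0=1$ and Lemma~\ref{l:lam}(a), we find $\psi\in C_c^\infty(Q)$ with
\[
\rho(U_t-v)-t\Delta U_t=J(P-\one)e_1+O(\eta)=\nabla\psi+O(\eta).
\]
Write $R(t)=R_{A_\rho}(t)$. Subtract the weak equation for $R(t)v$, and test with $U_t-R(t)v\in H^1_{0,\sigma}$. This gives $U_t-R(t)v=O(\eta)$, that is,
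\begin{equation}\label{e:res}
R(t)v=\Psi_{\bt(t)}+O(\eta)\qquad\text{for }0\le t\le L\lambda_1^{-2}.
\end{equation}
Only the bounds for $\rho$ have been used outside $Q$.

\emph{Step 4: Imaginary powers.} Let $v_k=R(L^{-1}\lambda_k^{-2})v-R(L\lambda_k^{-2})v$. By \eqref{e:freq}, \eqref{e:res} and the choice of $L$,
\[
v_k=\Psi^{(k)}-\Psi^{(k-1)}+O(\eta),\qquad v=\Psi^{(N)}+O(\eta)=\sum_kv_k+O(\eta).
\]
The spectral theorem and \eqref{e:s} give $A_\rho^{is}v_k=\lambda_k^{2is}v_k+O(\eta)$. Since $A_\rho^{is}$ is unitary for the weighted scalar product, we obtain
\[
A_\rho^{is}v=\sum_k\epsilon_k(\Psi^{(k)}-\Psi^{(k-1)})+O(\eta).
\]
By \eqref{e:signs}, $\|A_\rho^{is}v\|_{L^q(Q)}\ge[A_\rho^{is}v]>M$ if $\eta$ is small.

\emph{Step 5: The square function.} We have $R(t)-R(2t)=\int_t^{2t}A_\rho(1+rA_\rho)^{-2}\dd r$. By the Cauchy--Schwarz inequality, $|R(t)v-R(2t)v|\le S_\rho v$ almost everywhere. Take $t=\lambda_k^{-2}$. By \eqref{e:res} and the choice of $L$, on $E_k$ this difference equals
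\[
g\big(P_k(\kappa)w_1-P_k(\kappa')w_2\big)(\lambda_kx_2)e_1+O(\eta),
\]
where $\kappa,\kappa'\in[\alpha,\beta]^N$ agree with $\kappa^{(k)}$ outside the $k$th entry. Thus $\sqrt N\|S_\rho v\|_{L^2(E_k)}\ge c_0p_k-C\eta$ for every $k$. For small $\eta$ this gives $\|S_\rho v\|_{L^q(Q)}\ge[S_\rho v]>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stokes}]
Part (1) is Proposition~\ref{p:mr} together with (F3). We prove (2).

\emph{Step 1: The generic set.} For $r>2$ and $M\in\N$, let $\mathcal U_{r,M}$ consist of all $\rho\in\mathcal P$ for which there are $v\in C^\infty_{c,\sigma}(\Omega)$ and $s\in(0,1)$ with
\[
\min\{\|A_\rho^{is}v\|_r,\|S_\rho v\|_r\}>M\|v\|_\infty .
\]

This set is open. Indeed, $\mathsf B_\rho^{1/2}A_\rho\mathsf B_\rho^{-1/2}$ is self-adjoint for the unweighted scalar product. Its resolvent $\mathsf B_\rho^{1/2}(\mathsf B_\rho+A_1)^{-1}\mathsf B_\rho^{1/2}$ depends continuously on $\rho$. By Poincar\'e's inequality, its spectrum stays away from $0$, locally uniformly in $\rho$. Hence $\rho\mapsto\varphi(A_\rho)v\in L^2$ is continuous for every bounded continuous $\varphi$ on $(0,\infty)$. By Fatou's lemma, both norms above are lower semicontinuous in $\rho$.

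The set is also dense. Every element of $\mathcal P$ is a uniform limit of densities $\rho_0$ that are constant on some cube $x_0+hQ\Subset\Omega$. Dilating the domain, or multiplying the density by a constant, changes $A_\rho$ only by a positive factor. Such a factor affects neither $|A_\rho^{is}v|$ nor $S_\rho v$. So we may apply Proposition~\ref{p:cube} in this cube, with arbitrarily small $\eps$ and with $4Mh^{-d/r}$ in place of $M$. It produces elements of $\mathcal U_{r,M}$ arbitrarily close to $\rho_0$.

By Baire's theorem, $\mathcal G=\bigcap_{k,M\in\N}\mathcal U_{2+1/k,M}$ is a dense $G_\delta$ set. Since $\Omega$ is bounded, for $\rho\in\mathcal G$ and $q>2$ both estimates
\begin{equation}\label{e:fail}
\sup_{0<s<1}\|A_\rho^{is}v\|_q\lesssim\|v\|_q,\qquad\|S_\rho v\|_q\lesssim\|v\|_q\qquad(v\in C^\infty_{c,\sigma}(\Omega))
\end{equation}
fail. For $q>2$ the operator $A_{\rho,q}$ is a restriction of $A_\rho$, so their functional calculi agree on $C^\infty_{c,\sigma}(\Omega)$. With (F1) this proves (a) for $q>2$. The case $q<2$ follows by duality.

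\emph{Step 2: Stochastic maximal regularity.} Suppose that it holds for $A=A_{\rho,q}$, $q>2$, on some interval $(0,t_0)$. We may assume $t_0<\infty$. Take $G\equiv v\in C^\infty_{c,\sigma}(\Omega)$. For deterministic $\Phi$ one has $\E\|\int\Phi\dd W\|_q^p\eqsim\|(\int|\Phi|^2)^{1/2}\|_q^p$. Therefore
\[
\Big\|\Big(\int_0^{t_0/2}|A^{1/2}e^{-tA}v|^2\dd t\Big)^{1/2}\Big\|_q\lesssim\|v\|_q .
\]
The semigroup is analytic and exponentially stable. By Minkowski's inequality, the integral may therefore be extended to $(0,\infty)$.

The function $z^{1/2}(1+z)^{-2}$ is the Laplace transform of
\[
k(r)=\pi^{-1/2}\int_0^r(r-y)^{-1/2}(1-y)e^{-y}\dd y .
\]
Since $\int_0^\infty(1-y)e^{-y}\dd y=0$, we have $|k(r)|\lesssim\min(r^{1/2},r^{-3/2})$. Thus $tA(1+tA)^{-2}v=\int_0^\infty k(r)(tA)^{1/2}e^{-rtA}v\dd r$, and pointwise
\[
S_\rho v\le\int_0^\infty|k(r)|r^{-1/2}\dd r\,\Big(\int_0^\infty|A^{1/2}e^{-tA}v|^2\dd t\Big)^{1/2}.
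\]
This gives the second estimate in \eqref{e:fail}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:smooth}]
By duality we may assume $q>2$. Decrease $\eps$ so that $\mathsf B_\rho=1+\P(\rho-1)$ is close to the identity on $L^q_\sigma$ and on $L^2_\sigma$ whenever $|\rho-1|\le\eps$. By (F3), $A_{\rho,q}$ then has maximal regularity. By a Neumann series, its resolvents are consistent with those of $A_\rho$.

Apply Proposition~\ref{p:cube} with $M=l\in\N$. Dilate the resulting function $\mu_l$ until its derivatives of order at most $l$ are bounded by $1$. Translate these functions into disjoint cubes, and put $\rho=1+\sum_l\mu_l$. The quotient $\|A_\rho^{is}v\|_q/\|v\|_q$ is invariant under dilations. Hence it exceeds $l/4$ for some $s\in(0,1)$ and some test field $v$. By (F1) and consistency, $A_{\rho,q}$ cannot have bounded imaginary powers.
\end{proof}

\appendix
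\section{Maximal regularity for continuous densities}

Let $\Omega$ be a bounded smooth domain. We use three classical results. First, $A_{1,q}$ is invertible and has maximal regularity on $\R_+$ \cite{GS,NS}. Second, a non-negative self-adjoint operator on a Hilbert space has maximal $L^p$-regularity with a constant depending only on $p$ \cite{dS}. Third, Bogovski\u{\i}'s operator $\mathfrak B$ is a right inverse of the divergence on functions of mean zero, and it is bounded from $W_0^{k,q}$ to $W_0^{k+1,q}$ for $k=0,1$ and all $q\in(1,\infty)$ \cite[Section III.3]{Ga}.

\begin{proposition}\label{p:mr}
Let $\rho\in C(\overline\Omega)$ be positive and let $q\in(1,\infty)$. Then $\mathsf B_\rho$ is invertible on $L^q_\sigma$, and $A_{\rho,q}$ has maximal $L^q$-regularity on $\R_+$.
\end{proposition}

\begin{proof}
By duality we may assume $q\ge2$. We prove a priori estimates that are uniform for the densities $1-\theta+\theta\rho$, $\theta\in[0,1]$. The method of continuity then gives the result.

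Let $u\in W^{1,q}(\R_+;L^q_\sigma)\cap L^q(\R_+;\Do(A_{1,q}))$ with $u(0)=0$. Put $f=\mathsf B_\rho\partial_tu+A_{1,q}u$ and $w=(\partial_tu,\nabla^2u)$. Then $\rho\partial_tu-\Delta u+\nabla\pi=f$, where $\pi$ has mean zero and $\|\pi\|_{W^{1,r}}\lesssim\|w\|_r$ for $r=2,q$.

Choose a finite smooth partition of unity $(\chi_i)$ on $\overline\Omega$ such that, on the support of $\chi_i$, the density differs by at most $\eps$ from one of its values $\rho_i$. The fields $u_i=\chi_iu-\mathfrak B(u\cdot\nabla\chi_i)$ lie in the same space as $u$ and satisfy
\[
\rho_i\partial_tu_i-\Delta u_i+\nabla(\chi_i\pi)=\chi_if+(\rho_i-\rho)\chi_i\partial_tu+h_i,
\]
where
\[
h_i=\pi\nabla\chi_i-2\nabla\chi_i\cdot\nabla u-(\Delta\chi_i)u-(\rho_i\partial_t-\Delta)\mathfrak B(u\cdot\nabla\chi_i).
\]
Apply the inequality $\|\varphi\|_q\le\delta\|\varphi\|_{W^{1,q}}+C_\delta\|\varphi\|_2$ to $\pi$, $u$, $\nabla u$ and $\mathfrak B(\partial_tu\cdot\nabla\chi_i)$. For every $\delta>0$ and almost every time, this gives
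\[
\|h_i\|_q+\|(\partial_tu_i,\nabla^2u_i)-\chi_iw\|_q\le\delta\|w\|_q+C_\delta\|w\|_2 .
\]

Maximal regularity for the constant density $\rho_i$ holds with a constant $C_0$ that depends only on $\Omega$, $q$ and the bounds for $\rho$. Fix $\eps$ with $C_0\eps\le1/2$. Absorb the term $(\rho_i-\rho)\chi_i\partial_tu$ for each $i$, sum over $i$, and then take $\delta$ small. We obtain
\[
\|w\|_{L^q(\R_+;L^q)}\lesssim\|f\|_{L^q(\R_+;L^q)}+\|w\|_{L^q(\R_+;L^2)}.
\]
Since $A_\rho$ is self-adjoint, the last term is bounded by a constant times $\|f\|_{L^q(\R_+;L^2)}\lesssim\|f\|_{L^q(\R_+;L^q)}$. This is the required estimate.

Finally, let $u\in L^q_\sigma$ and $\rho u+\nabla\pi=\mathsf B_\rho u$. The same localization, with $u$ in place of $\partial_tu$ and without the Laplacian, gives $\|u\|_q\lesssim\|\mathsf B_\rho u\|_q+\|u\|_2$. Since $\mathsf B_\rho$ is coercive on $L^2_\sigma$, we have $\|u\|_2\lesssim\|\mathsf B_\rho u\|_2\lesssim\|\mathsf B_\rho u\|_q$. Hence $\mathsf B_\rho$ is invertible on $L^q_\sigma$.
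\end{proof}

\end{document}
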